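\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\title[Odd $\alpha$-continued fractions via one reflection]{Natural extensions of $\alpha$-continued fractions with odd partial quotients via one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 28D05, 11K50}
\keywords{odd continued fractions, natural extensions, entropy}

\begin{document}

\begin{abstract}
Let $g=\frac12(\sqrt5-1)$ and $G=1/g$. Hartono, Kraaikamp, Langeveld and Merriman described the natural extensions of the $\alpha$-continued fraction maps with odd partial quotients for $\frac16(\sqrt{13}-1)\le\alpha\le G$, and showed that they are ergodic and mutually isomorphic, with entropy $\pi^2/(9\log G)$. We give a short proof of this theorem. Each domain arises from the rectangle belonging to $\alpha=G$ by reflecting one subset and then reducing the first coordinate modulo $2$, and this operation is the isomorphism. The same argument works for all $\alpha\in[g^2,G]$.
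\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The regular continued fraction of a real number is produced by repeatedly inverting and subtracting an integer, chosen so that the remainder lies in $[0,1)$. Allowing the remainder to lie in $[\alpha-1,\alpha)$ leads to Nakada's $\alpha$-expansions~\cite{N}. Allowing only odd integers leads to the expansions studied by Schweiger~\cite{S} and Rieger~\cite{Rie}.

Boca and Merriman~\cite{BM} combined the two ideas: one subtracts an odd integer, and the remainder lies in $[\alpha-2,\alpha)$. For $\alpha\in[g,G]$, where $g=\frac12(\sqrt5-1)$ and $G=1/g$, they found the natural extension of the resulting map and computed its entropy. Hartono, Kraaikamp, Langeveld and Merriman~\cite[Theorem~3.1]{HKLM} reached every $\alpha\geq\frac16(\sqrt{13}-1)$ in $(0,G]$, and showed that all these natural extensions are isomorphic. Their proof rewrites expansions by singularizations and insertions. It treats four ranges of $\alpha$ separately, and in two of them the domain is the limit of an infinite sequence of additions and deletions of rectangles.

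Here we prove their theorem for all parameters at once, starting from the classical case $\alpha=G$. The planar map for $\alpha=G$ does not distinguish a point from its image under a certain reflection $R$. Consequently we may replace any subset of its domain by the mirror image, and still have a model of the same system. Section~\ref{sec:odd} gives a condition on the subset under which this model, reduced modulo $2$, is the natural extension for $\alpha$. In Section~\ref{sec:main} the condition comes down to two quadratic inequalities, and the theorem follows. Section~\ref{sec:ent}, which is not needed for that proof, shows that the condition can be met for every $\alpha\ge g^2$. We do not consider the other subject of~\cite{HKLM}, the behaviour of the entropy near $\alpha=0$.

Several ingredients come from earlier work. Passing between planar domains by removing and adding pieces is the \emph{quilting} of Kraaikamp, Schmidt and Smeets~\cite{KSSm}; see~\cite{CKS} for a general treatment. The translation $M$ below is used throughout~\cite{HKLM}. The first coordinate of $R$ is the matching relation of~\cite[Lemma~1]{BM} and \cite[Section~4]{HKLM}, and an analogue of $R$ for Nakada's maps occurs in the computations of de Jonge and Kraaikamp~\cite{JK}. Describing a domain by its horizontal sections is in the spirit of~\cite{KSSt}. What we add is the use of $R$ as a symmetry of one fixed map, which yields the isomorphism in a single step.

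\section{Odd continued fraction expansions}\label{sec:odd}
We will often use that $g^2=1-g=2-G$ and $1/g^2=G+1$. Let $g^2\le\alpha\le G$ and $I_\alpha=[\alpha-2,\alpha)$. For real $x\neq0$, write $\varepsilon(x)$ for the sign of $x$, and $d_\alpha(x)$ for the unique odd integer $d$ with $1/|x|-d\in I_\alpha$. Put
\begin{equation}\label{eq:T}
T_\alpha(x)=\frac1{|x|}-d_\alpha(x),\qquad
\T_\alpha(x,y)=\Big(T_\alpha(x),\frac1{d_\alpha(x)+\varepsilon(x)y}\Big).
\end{equation}
The odd $\alpha$-continued fraction map is the restriction of $T_\alpha$ to $I_\alpha$, but we use~\eqref{eq:T} for $x\notin I_\alpha$ as well. All maps below are nonsingular, and statements about sets and maps are meant up to Lebesgue null sets. In particular, endpoints of intervals play no role.

Let $\mu$ be the measure on $\R^2$ with density
$$
\frac1{3\log G}\,\frac1{(1+xy)^2}.
$$
We say that a Borel set $\Omega\subset I_\alpha\times\R$ is a \emph{natural extension domain} for $T_\alpha$ if $\mu(\Omega)=1$, the map $\T_\alpha$ is a $\mu$-preserving bijection of $\Omega$, and a point of $\Omega$ is determined by the first coordinates of its two-sided orbit. Then $(\Omega,\mu,\T_\alpha)$ is the natural extension of $T_\alpha$, where $I_\alpha$ carries the projection of $\mu|_\Omega$. By Rohlin~\cite{Roh}, the two systems have the same entropy, and one is ergodic if and only if the other is.

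\subsection{The grotesque continued fraction}
The case $\alpha=G$ is Rieger's grotesque continued fraction, and it is the only case we take from the literature. It goes back to~\cite{Rie,S}; for the statement in this form see~\cite[Sections~2 and~4]{BM}.

\begin{theorem}\label{thm:G}
The rectangle $\Omega_G=[-g^2,G)\times[0,1]$ is a natural extension domain for $T_G$. The system $(\Omega_G,\mu,\T_G)$ is ergodic and has entropy $\pi^2/(9\log G)$.
\end{theorem}

\subsection{A translation and a reflection}
We need three maps of one variable,
$$
m(y)=\frac y{1+2y},\qquad \varphi(y)=\frac1{1+y},\qquad \psi(y)=2-\varphi(y).
$$
They send $[0,G]$ bijectively onto $[0,g^2]$, $[g^2,1]$ and $[1,G]$, respectively. We also need two maps of the plane,
$$
M(x,y)=\big(x-2,\,m(y)\big),\qquad R(x,y)=\Big(\frac{-x}{1+2x},\,2-y\Big).
$$
Both preserve $\mu$. Indeed, with $w=-1/y$ the measure $\mu$ is a multiple of $dx\,dw/(x-w)^2$, which is invariant when the same M\"obius transformation is applied to $x$ and $w$. For $M$ this transformation is $t\mapsto t-2$, and for $R$ it is $t\mapsto -t/(1+2t)$. The latter is an involution exchanging $(0,G)$ and $(-g^2,0)$, so $R$ is an involution of the strip $\Sigma=I_G\times\R$.

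Let $P_\alpha(x,y)=M^k(x,y)$, where $k$ is the integer with $x-2k\in I_\alpha$. The map $M$ subtracts $2$ from $x$ and adds $2$ to $1/y$. Raising the partial quotient in~\eqref{eq:T} by $2$ has exactly this effect on the image point, so
\begin{equation}\label{eq:P}
\T_\alpha=P_\alpha\circ\T_G .
\end{equation}
Since $I_G$ has length $2$, the map $P_\alpha$ is injective on $\Sigma$, with inverse $P_G$. Since $g^2\le\alpha\le G$, on $\Sigma$ it is the identity where $x<\alpha$, and it equals $M$ where $x\ge\alpha$.

\begin{lemma}\label{lem:identities}
{\rm(i)} On $\Sigma$ we have $\T_G\circ R=\T_G$.

{\rm(ii)} For $g^2<x<G$ we have
$$
\T_G(x,y)=\Big(\frac1x-1,\varphi(y)\Big),\qquad
\T_G\big(M(x,y)\big)=R\big(\T_G(x,y)\big)=\Big(\frac{x-1}{2-x},\psi(y)\Big).
$$
\end{lemma}

\begin{proof}
(i) As $R$ is an involution that changes the sign of $x$, we may assume $x>0$. The first coordinate $x'$ of $R(x,y)$ is negative, and $1/|x'|=1/x+2$. So if $d=d_G(x)$, then $d_G(x')=d+2$ and $T_G(x')=T_G(x)$. The second coordinates agree because $(d+2)-(2-y)=d+y$.

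(ii) Both $x$ and $2-x$ lie in $(g^2,G)$, which $t\mapsto1/t-1$ maps onto $(-g^2,G)$. Hence $d_G(x)=d_G(x-2)=1$. The formulas now follow by substitution, using $1/(1-m(y))=\psi(y)$.
\end{proof}

\subsection{Reflecting a part of the rectangle}
We will obtain the domain for $\alpha$ from a set in $\Sigma$ whose part to the right of the line $x=\alpha$ has the form $\{b(y)\le x<G\}$. The next proposition says which functions $b$ will do. An interval $[s,t)$ with $s\ge t$ is understood to be empty.

\begin{proposition}\label{prop:main}
Let $g^2\le\alpha\le G$, and let $b:[0,G]\to[\alpha,G]$ be a Borel function with $b=\alpha$ on $[0,g^2]$ and
\begin{equation}\label{eq:b}
b(\varphi(y))=\max\Big\{\alpha,\frac1{b(y)}-1\Big\},\qquad
b(\psi(y))=\max\Big\{\alpha,\frac{b(y)-1}{2-b(y)}\Big\}
\end{equation}
for almost all $y\in[0,G]$. Let $\Omega_\alpha$ be the union, over $y\in[0,G]$, of the segments
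\begin{equation}\label{eq:segments}
\begin{gathered}
\big[b(y)-2,\alpha\big)\times\{m(y)\},\qquad
\Big[\frac1{b(y)}-1,\alpha\Big)\times\{\varphi(y)\},\\
\Big[\frac{b(y)-1}{2-b(y)},\alpha\Big)\times\{\psi(y)\}.
\end{gathered}
\end{equation}
Then $\Omega_\alpha$ is a natural extension domain for $T_\alpha$, and $(\Omega_\alpha,\mu,\T_\alpha)$ is isomorphic to $(\Omega_G,\mu,\T_G)$.
\end{proposition}

\begin{proof}
\emph{The map.} Put
$$
D=\{(x,y): 0\le y\le G,\ b(y)\le x<G\},\qquad H=\T_G(D).
$$
By Lemma~\ref{lem:identities}(ii), $H$ is the subset of $\Omega_G$ made up of the segments
$(-g^2,\frac1{b(y)}-1]\times\{\varphi(y)\}$. Let $\Theta$ be equal to $R$ on $H$, and to the identity on $\Omega_G\setminus H$. As $R(H)$ lies above the line $y=1$, the map $\Theta$ is a $\mu$-preserving bijection from $\Omega_G$ onto
$$
\Lambda=(\Omega_G\setminus H)\cup R(H)\subset\Sigma .
$$
Again by Lemma~\ref{lem:identities}(ii), the horizontal sections of $\Lambda$ at the heights $m(y)$, $\varphi(y)$ and $\psi(y)$ are, respectively,
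$$
[-g^2,G),\qquad \Big[\frac1{b(y)}-1,G\Big),\qquad \Big[\frac{b(y)-1}{2-b(y)},G\Big).
$$
So the hypotheses on $b$ say precisely that
\begin{equation}\label{eq:D}
D=\{(x,y)\in\Lambda: x\ge\alpha\}.
\end{equation}
Therefore $P_\alpha(\Lambda)$ consists of these sections cut off at $\alpha$, together with $M(D)$. The section of $M(D)$ at height $m(y)$ is $[b(y)-2,-g^2)$, and thus $P_\alpha(\Lambda)=\Omega_\alpha$. We conclude that
$$
\Phi=P_\alpha\circ\Theta:\Omega_G\to\Omega_\alpha
$$
is a $\mu$-preserving bijection.

\emph{The conjugacy.} Let $p\in\Omega_G$ and $q=\Theta(p)$. Lemma~\ref{lem:identities}(i) gives $\T_G(q)=\T_G(p)$. In particular $\T_G$ is injective on $\Lambda$, since it is injective on $\Omega_G$. As $D\subset\Lambda$, it follows that
$$
q\in D\iff \T_G(p)\in H .
$$
We now use~\eqref{eq:D}. If $q\notin D$, then $\Phi(p)=q$, and
$$
\T_G(\Phi(p))=\T_G(p)=\Theta(\T_G(p)).
$$
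If $q\in D$, then $\Phi(p)=M(q)$, and by Lemma~\ref{lem:identities}(ii)
$$
\T_G(\Phi(p))=R(\T_G(q))=R(\T_G(p))=\Theta(\T_G(p)).
$$
Applying $P_\alpha$ and using~\eqref{eq:P}, we get $\T_\alpha\circ\Phi=\Phi\circ\T_G$ in both cases. Hence $\T_\alpha$ is a $\mu$-preserving bijection of $\Omega_\alpha$, and $\Phi$ is an isomorphism.

\emph{The natural extension.} We have $\T_G(p)=\T_G(q)=\T_G(P_G(\Phi(p)))$, so the first coordinate of $\T_G(p)$ is a function of the first coordinate of $\Phi(p)$. Apply this to every point of the orbit of $p$. Then the first coordinates of the points $\T_\alpha^n(\Phi(p))$, $n\in\Z$, determine those of the points $\T_G^{n+1}(p)$, $n\in\Z$. By Theorem~\ref{thm:G} these determine $p$, and hence $\Phi(p)$.
\end{proof}

The set $\Omega_\alpha$ contains $I_\alpha\times m([0,g^2])$. So the invariant measure that it induces on $I_\alpha$ is equivalent to Lebesgue measure.

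\section{The case $\alpha\in[\frac{\sqrt{13}-1}6,G]$}\label{sec:main}
For these parameters a function $b$ with at most two values suffices. Let $F=[0,g^2]\cup[1,G]$. The map $\varphi$ sends $[0,G]$ bijectively onto $[0,G]\setminus F$, and the intervals $\varphi^n([0,G])$ shrink to the fixed point $g$. Hence the sets $\varphi^n(F)$, $n\ge0$, partition $[0,G]$, and so do
$$
E=\bigcup_{n\ge0}\varphi^{2n}(F)\qquad\text{and}\qquad E'=\varphi(E).
$$
Note that $F\subset E$ and $\varphi(E')\subset E$. We can now prove the theorem of~\cite{HKLM}.

\begin{theorem}\label{thm:main}
Let $\frac{\sqrt{13}-1}6\le\alpha\le G$ and $\beta=\max\{\alpha,\frac1\alpha-1\}$. Then
\begin{equation}\label{eq:Omega}
\begin{aligned}
\Omega_\alpha={}&[\alpha-2,\alpha)\times m(E)&&\cup\ \ [\beta-2,\alpha)\times m(E')\\
&\cup\ \big[\tfrac1\alpha-1,\alpha\big)\times\varphi(E)&&\cup\ \ \big[\tfrac1\beta-1,\alpha\big)\times\varphi(E')\\
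&\cup\ \big[\tfrac{\alpha-1}{2-\alpha},\alpha\big)\times\psi(E)&&\cup\ \ \big[\tfrac{\beta-1}{2-\beta},\alpha\big)\times\psi(E')
\end{aligned}
\end{equation}
is a natural extension domain for $T_\alpha$, with invariant probability density $(3\log G)^{-1}(1+xy)^{-2}$. The systems $(\Omega_\alpha,\mu,\T_\alpha)$ for these values of $\alpha$ are ergodic and metrically isomorphic to one another, and their entropy is $\pi^2/(9\log G)$.
\end{theorem}

\begin{proof}
We have $\alpha\le\beta\le G$, and we claim that
\begin{equation}\label{eq:ineq}
\frac1\beta-1\le\alpha\qquad\text{and}\qquad\frac{\beta-1}{2-\beta}\le\alpha .
\end{equation}
If $\alpha\ge g$, then $\beta=\alpha$, and these inequalities read $\alpha^2+\alpha\ge1$ and $\alpha^2\le\alpha+1$. If $\alpha<g$, then $\beta=\frac1\alpha-1$, and they read $\alpha^2+\alpha\le1$ and $3\alpha^2+\alpha\ge1$. All four hold, the last one because $\alpha\ge\frac{\sqrt{13}-1}6$.

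Let $b=\alpha$ on $E$ and $b=\beta$ on $E'$. Then $b=\alpha$ on $[0,g^2]\subset E$. The first equation in~\eqref{eq:b} holds for $y\in E$ by the definition of $\beta$. It holds for $y\in E'$ by~\eqref{eq:ineq}, since then $\varphi(y)\in E$. In the second equation both sides equal $\alpha$: the left side because $\psi(y)\in[1,G]\subset E$, and the right side by~\eqref{eq:ineq}, because $b(y)\le\beta$ and $t\mapsto\frac{t-1}{2-t}$ is increasing for $t<2$.

For this $b$ the segments~\eqref{eq:segments} make up the set~\eqref{eq:Omega}. The theorem now follows from Proposition~\ref{prop:main} and Theorem~\ref{thm:G}.
\end{proof}

\begin{remark}
We check that~\eqref{eq:Omega} is the known domain. For $\alpha\ge g$ we have $\beta=\alpha$, and the three rows of~\eqref{eq:Omega} are the three rectangles of~\cite{BM}. For $\alpha<g$, let $\Delta=[\alpha,g)\times E$, which is the union of the rectangles called $D_{\alpha,\ell,n}$ and $D_{\alpha,u,n}$ in~\cite{HKLM}, and let $\mathcal A(x,y)=(-\frac1x-3,\frac1{3-y})$. The domain in~\cite[Theorem~3.1]{HKLM} is obtained from
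$$
[g-2,\alpha)\times[0,g^2]\ \cup\ \big[\tfrac{-1}{G+2},\alpha\big)\times[1,G]
$$
by removing
$$
\T_g(\Delta)=(g-2,\beta-2]\times m(E'),\qquad
\T_g^2(\Delta)=\big(\tfrac{-1}{G+2},\tfrac{\beta-1}{2-\beta}\big]\times\psi(E'),
$$
and adding
\begin{gather*}
M(\Delta)=[\alpha-2,g-2)\times m(E),\qquad
\T_\alpha M(\Delta)=\big[\tfrac{\alpha-1}{2-\alpha},\tfrac{-1}{G+2}\big)\times\psi(E),\\
\mathcal A\T_\alpha M(\Delta)=\big[\tfrac1\beta-1,g\big)\times\varphi(E').
\end{gather*}
Since $[\frac1\alpha-1,\alpha)$ is empty for $\alpha<g$, the result is~\eqref{eq:Omega}, once the last set is cut off at $x=\alpha$. This cut is made in the construction in~\cite{HKLM}, and it is necessary for the domain to lie over $I_\alpha$, but it is omitted from the formula displayed there.
\end{remark}

\section{Entropy for smaller values of $\alpha$}\label{sec:ent}
The bound $\frac{\sqrt{13}-1}6$ was used only to keep the number of values of $b$ down to two. Below it, we can read~\eqref{eq:b} as a recursive definition.

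\begin{theorem}\label{thm:ext}
For every $\alpha\in[g^2,G]$ there is a function $b$ as in Proposition~\ref{prop:main}. Hence the natural extension of $T_\alpha$ is isomorphic to $(\Omega_G,\mu,\T_G)$, and $T_\alpha$ is ergodic with entropy $\pi^2/(9\log G)$.
\end{theorem}

\begin{proof}
Consider the interval $(0,g^2)$ and its images under all finite compositions of $\varphi$ and $\psi$. These intervals are pairwise disjoint, because $\varphi$ and $\psi$ are injective and map $(0,G)$ onto $(g^2,1)$ and $(1,G)$. On their union $Y$, the initial condition $b=\alpha$ on $(0,g^2)$ and the rules~\eqref{eq:b} define $b$ recursively, and $b$ is constant on each interval. Its values stay in $[\alpha,G]$, since $\frac1t-1$ and $\frac{t-1}{2-t}$ are at most $G$ for $t\in[g^2,G]$.

It remains to see that $K=(0,G)\setminus Y$ is a null set. We have $K\subset\{g^2,1\}\cup\varphi(K)\cup\psi(K)$. For the measure $d\lambda=(1+y)^{-2}\,dy$, a change of variables gives
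$$
\lambda(K)\le\int_K\Big(\frac1{(2+y)^2}+\frac1{(2+3y)^2}\Big)\,dy\le\Big(\frac9{16}+\frac14\Big)\lambda(K),
$$
and so $\lambda(K)=0$.
\end{proof}

\begin{remark}
Our references to~\cite{HKLM} are to the preprint of June 2021. To our recollection, a later version of that paper also identifies the largest interval on which the entropy is constant. We therefore claim no priority for the value of the entropy in Theorem~\ref{thm:ext}.
\end{remark}

\begin{thebibliography}{HKLM}

\bibitem[BM]{BM} Boca, Florin P., and Merriman, Claire -- $\alpha$-expansions with odd partial quotients. J.\ Number Theory 199 (2019), 322--341.

\bibitem[CKS]{CKS} Calta, Kariane; Kraaikamp, Cor, and Schmidt, Thomas A. -- Proofs of ergodicity of piecewise M\"obius interval maps using planar extensions. arXiv:2208.03807.

\bibitem[HKLM]{HKLM} Hartono, Yusuf; Kraaikamp, Cor; Langeveld, Niels, and Merriman, Claire -- Natural extensions and entropy of $\alpha$-continued fraction expansions with odd partial quotients. arXiv:2106.08789, June 2021.

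\bibitem[JK]{JK} de Jonge, Jaap, and Kraaikamp, Cor -- Natural extensions for Nakada's $\alpha$-expansions: descending from $1$ to $g^2$. arXiv:1707.09321.

\bibitem[KSSm]{KSSm} Kraaikamp, Cor; Schmidt, Thomas A., and Smeets, Ionica -- Natural extensions for $\alpha$-Rosen continued fractions. J.\ Math.\ Soc.\ Japan 62 (2010), 649--671.

\bibitem[KSSt]{KSSt} Kraaikamp, Cor; Schmidt, Thomas A., and Steiner, Wolfgang -- Natural extensions and entropy of $\alpha$-continued fractions. Nonlinearity 25 (2012), 2207--2243.

\bibitem[N]{N} Nakada, Hitoshi -- Metrical theory for a class of continued fraction transformations and their natural extensions. Tokyo J.\ Math.\ 4 (1981), 399--426.

\bibitem[Rie]{Rie} Rieger, Georg J. -- On the metrical theory of continued fractions with odd partial quotients. Topics in classical number theory (Budapest, 1981), Colloq.\ Math.\ Soc.\ J\'anos Bolyai 34, North-Holland, 1984, 1371--1418.

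\bibitem[Roh]{Roh} Rohlin, Vladimir A. -- Exact endomorphisms of a Lebesgue space. Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 25 (1961), 499--530.

\bibitem[S]{S} Schweiger, Fritz -- Continued fractions with odd and even partial quotients. Arbeitsbericht Math.\ Inst.\ Univ.\ Salzburg 4 (1982), 59--70.

\end{thebibliography}
\end{document}
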